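\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbf{A}}\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\src}{\operatorname{src}}\newcommand{\tgt}{\operatorname{tgt}}
\newcommand{\first}{\mathsf{first}}\newcommand{\last}{\mathsf{last}}

\begin{document}

\title{Epic subalgebras in finitely generated varieties}
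\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campercholi proved that $\A$ is an epic subalgebra of $\B$ in a variety $\V$ exactly when $A$ generates $\B$ through primitive positive formulas that define functions in $\V$. We show that if $\V$ is congruence modular and generated by finitely many algebras with at most $m$ elements, then the formulas need only define functions in the members of $\V$ with at most $m$ elements. From this we derive that $\V$ has surjective epimorphisms as soon as the epimorphisms between its finite members are surjective, and that this property is decidable. Decidability also holds for finitely generated quasivarieties with join semidistributive congruence lattices, absolute or relative. Both results were known in the presence of a near-unanimity term. Finally, we prove that for arbitrary finitely generated varieties, and for arbitrary finitely generated quasivarieties, surjectivity of epimorphisms is undecidable.
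\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $\A$ of $\B$ is \emph{epic} in a class $\K$ if each homomorphism from $\B$ to a member of $\K$ is determined by its restriction to $A$. The main theorem of Campercholi \cite{Cam}, which has a precursor in work of Bacsich \cite{Bac}, explains how this happens when $\K$ is closed under ultraproducts: every element of $B$ is the value, at a tuple from $A$, of a primitive positive formula that defines a partial function in all members of $\K$. Even when $\K$ is the variety generated by one finite group, this condition may involve subdirectly irreducible algebras of every infinite cardinality.

Our main theorem reduces it to a finite check. Let $\F$ be a finite set of algebras with at most $m$ elements, generating a congruence modular variety $\V$. We prove that it is enough for the formulas to define functions in the members of $\V$ with at most $m$ elements. Equivalently, only homomorphisms into these small algebras have to be considered, however large $\B$ is. Consider, for instance, the variety generated by the alternating group $\mathrm{Alt}_7$, which has arbitrarily large subdirectly irreducible members. A homomorphism from $\mathrm{Alt}_7$ to a group of no greater order is trivial or bijective, and only the identity automorphism fixes $\mathrm{Alt}_6$ pointwise. So $\mathrm{Alt}_6$ is epic in $\mathrm{Alt}_7$. (Examples of this kind are known by group-theoretic methods; see \cite{Neu,Mag}.)

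A quasivariety has \emph{surjective epimorphisms}, or the \emph{ES property}, if none of its members has a proper epic subalgebra. It has the \emph{weak ES property} if the epimorphisms between its finitely generated members are onto. For algebraizable logics these conditions correspond to the infinite and the finite Beth property \cite{BH}. The principal application in \cite{Cam} is that the ES property is decidable for the variety or quasivariety generated by $\F$, provided $\F$ has a near-unanimity term. That hypothesis excludes all nontrivial groups, rings and modules without additional operations, unless they generate a congruence distributive variety. Carai, Kurtzhals and Moraschini \cite{CKM} later obtained criteria for the weak ES property in quasivarieties with a near-unanimity term and in congruence permutable varieties; see \cite{CKM2} for a stronger variant of the property. Criteria for the weak property do not by themselves settle the full one. Indeed, the variety generated by the commutative monoid $\{1,a,a^2=a^3\}$ has the weak ES property but not the ES property \cite{CKM3}.

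Besides the main theorem (Theorem~\ref{main}) we prove the following.
\begin{itemize}
\item For finitely generated congruence modular varieties, the ES and weak ES properties coincide and are decidable (Theorem~\ref{modular} and Corollary~\ref{decidable}). This covers the variety generated by any finite group, ring, module or quasigroup.
\item The same holds for finitely generated quasivarieties whose congruence lattices, absolute or relative, are join semidistributive (Theorem~\ref{quasi}). Since a near-unanimity term implies congruence distributivity, these two results contain the decidability theorem of \cite{Cam}.
\item Without any hypothesis on $\F$, both properties are undecidable, for varieties and for quasivarieties (Theorem~\ref{undecidable}). For varieties this remains so in the presence of a semilattice operation.
\end{itemize}

Section~\ref{sec:prelim} collects the results we quote. The main theorem is proved in Section~\ref{sec:main}, together with examples marking its limits. Section~\ref{sec:check} gives the decision procedures, and Section~\ref{sec:undec} the undecidability theorem.

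\section{Preliminaries and Notation}\label{sec:prelim}

Algebras are nonempty, and in statements about algorithms the language is finite. The operators $\mathbb{I},\mathbb{H},\mathbb{S},\mathbb{P}$ have their usual meaning. Throughout, $\F$ is a finite set of algebras, each with at most $m$ elements, where $2\le m<\omega$. It generates the variety $\mathbb{V}(\F)=\mathbb{HSP}(\F)$ and the quasivariety $\mathbb{Q}(\F)=\mathbb{ISP}(\F)$, both locally finite. We abbreviate ``subdirectly irreducible'' to SI; such algebras are nontrivial.

We write $\A\le_e\B$ in $\K$ when $\A$ is an epic subalgebra of $\B$ in $\K$, without requiring $\B\in\K$. In that case $h(\A)\le_e h(\B)$ in $\K$ for every homomorphism $h$ defined on $\B$. A locally finite quasivariety has the weak ES property iff no finite member has a proper epic subalgebra.

A \emph{primitive positive} (p.p.) formula is an existentially quantified conjunction of equations. A formula $\varphi(\bar x,y)$ \emph{defines a function} in $\K$ if $\K\vDash\varphi(\bar x,y)\wedge\varphi(\bar x,z)\to y=z$.

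\begin{thm}[{\cite[Thm.~5]{Cam}}]\label{camp}
Let $\K$ be closed under ultraproducts and let $\A\le\B$. Then $\A\le_e\B$ in $\K$ iff each $b\in B$ satisfies $\B\vDash\varphi(\bar a,b)$ for some tuple $\bar a$ from $A$ and some p.p.\ formula $\varphi$ defining a function in $\K$.
\end{thm}

We use the following facts about the commutator in a congruence modular variety \cite[Chs.~3--5]{FM}. A congruence $\alpha$ is \emph{abelian} if $[\alpha,\alpha]=0$.
\begin{enumerate}
\item[(C1)] The commutator is symmetric, distributes over joins, and satisfies $[\alpha,\beta]\le\alpha\wedge\beta$ and
\[
[(\alpha\vee\delta)/\delta,(\beta\vee\delta)/\delta]=([\alpha,\beta]\vee\delta)/\delta .
\]
Products of abelian congruences, and their restrictions to subalgebras, are abelian.
\item[(C2)] Consequently, if $\B/\eta$ is SI with nonabelian monolith and $\alpha\wedge\beta\le\eta$, then $\alpha\le\eta$ or $\beta\le\eta$.
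\item[(C3)] There is a term $d$ satisfying $d(x,x,y)=y$ with the following property. Each class of an abelian congruence $\alpha$ carries an abelian group in which $d(x,y,z)=x-y+z$, and for each basic operation $f$,
\[
d(f(\bar x),f(\bar y),f(\bar z))=f(d(x_1,y_1,z_1),\dots,d(x_r,y_r,z_r))
\]
whenever $x_i\mathrel\alpha y_i\mathrel\alpha z_i$ for all $i$.
\item[(C4)] Suppose $[\zeta,\mu]=0$ in $\T$. Regard $\mu$ as a subalgebra of $\T^2$, and let $\Delta$ be its congruence generated by the pairs $((x,x),(y,y))$ with $x\mathrel\zeta y$. Then the diagonal of $T^2$ is a union of $\Delta$-classes.
\end{enumerate}

Let $\E$ be the free algebra on $x,y$ in a quasivariety $\K$, and let $k\ge2$. For $J\subseteq[k]:=\{1,\dots,k\}$, let $v_J\in E^k$ have entry $y$ on $J$ and entry $x$ elsewhere. Then $\K$ has a \emph{$k$-cube term} if $v_\emptyset$ lies in the subalgebra generated by $\{v_J\mid J\ne\emptyset\}$. For $k\ge3$, it has a \emph{$k$-ary near-unanimity term} if $v_\emptyset$ lies in the subalgebra generated by $v_{\{1\}},\dots,v_{\{k\}}$. A $2$-cube term is a Mal'cev term.

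\begin{thm}[{\cite{BIM}, \cite[Thm.~3.5]{KS}}]\label{parallelogram}
A variety with a $k$-cube term is congruence modular, and has a $(k+3)$-ary term $P$ satisfying
\[
P(x,x,y;\,z,y,\dots,y)=y\qquad\text{and}\qquad P(y,x,x;\,y,\dots,y,z,y,\dots,y)=y,
\]
where in the second identity $z$ may occupy any of the places $2,\dots,k$ after the semicolon.
\end{thm}

\section{Main Theorem}\label{sec:main}

In this section $\V=\mathbb{V}(\F)$ is congruence modular. Let $\V_{\le m}$ be the class of its members with at most $m$ elements. These are quotients of the free algebra on $m$ generators, so there are finitely many up to isomorphism.

We build $\V$ up one generator at a time. List the SI members of $\mathbb{HS}(\F)$, up to isomorphism and in order of nondecreasing size, as $\bS_1,\dots,\bS_\ell$, and let $\mu_j$ be the monolith of $\bS_j$. Put $\W_j:=\mathbb{V}(\bS_1,\dots,\bS_j)$, so that $\W_0$ is trivial and $\W_\ell=\V$. By the choice of the ordering, all proper subalgebras and proper quotients of $\bS_j$ lie in $\W_{j-1}$.

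For $\B\in\V$ let $\gamma_j(\B)$ be the least congruence with quotient in $\W_j$. It is generated by the instances of the identities of $\W_j$. Hence homomorphisms carry $\gamma_j$ into $\gamma_j$, we have $\gamma_j(\B/\delta)=(\gamma_j(\B)\vee\delta)/\delta$, and $\gamma_j(\B)$ is the directed union of the $\gamma_j(\B_0)$ with $\B_0\le\B$ finite. Note also that $\gamma_{j-1}(\bS_j)\le\mu_j$.

The next lemma describes the step from $\W_{j-1}$ to $\W_j$. The argument for (2) adapts Freese's theory of similar SI algebras \cite[Ch.~10]{FM}.

\begin{lem}\label{layers}
Let $1\le j\le\ell$ and $\B\in\V$.
\begin{enumerate}
\item If $\mu_j$ is abelian, then $[\gamma_{j-1}(\B),\gamma_{j-1}(\B)]\le\gamma_j(\B)$.
\item Let $\T\in\W_j\setminus\W_{j-1}$ be finite and SI, with monolith $\mu$. Then $\gamma_{j-1}(\T)=\mu$. If $\mu_j$ is nonabelian, then $\T\cong\bS_j$. If $\mu_j$ is abelian, then the algebra $\mu\le\T^2$ has a congruence $\Delta$ with at most $|S_j|$ classes such that the diagonal is a union of $\Delta$-classes.
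\item If $\mu_j$ is nonabelian and $(x,y)\in\gamma_{j-1}(\B)\setminus\gamma_j(\B)$, then some homomorphism $\B\to\bS_j$ separates $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). We may assume $\B\in\W_j$, say $\B=\E/\delta$ with $\E$ a subalgebra of a product of copies of $\bS_1,\dots,\bS_j$. In each factor $\gamma_{j-1}$ is either $0$ or $\mu_j$, and so is abelian. By (C1), $\gamma_{j-1}(\E)$ is abelian, and therefore so is $\gamma_{j-1}(\B)$.

(2). Write $\T=\E/\delta$ with $\E$ a subalgebra of a finite product of copies of $\bS_1,\dots,\bS_j$. Let $\delta^*$ be the cover of $\delta$, and put $\gamma:=\gamma_{j-1}(\E)$. Let $\eta_1,\dots,\eta_n$ be the projection kernels that do not contain $\gamma$, so that $\gamma\wedge\eta_1\wedge\dots\wedge\eta_n=0$. As $\E/\eta_i\notin\W_{j-1}$, we have $\E/\eta_i\cong\bS_j$, and $\gamma\vee\eta_i$ covers $\eta_i$. By modularity $\gamma$ covers $\gamma\wedge\eta_i$. Thus, in the finite modular lattice of congruences below $\gamma$, the bottom is a meet of coatoms, and it follows that $\gamma$ is a join of atoms. Every atom $\psi$ satisfies $\psi\vee\delta\le\delta^*$, whereas $\gamma\not\le\delta$. Hence $\gamma\vee\delta=\delta^*$, that is, $\gamma_{j-1}(\T)=\mu$.

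Choose an atom $\psi\le\gamma$ with $\psi\not\le\delta$, and then $\eta=\eta_i$ with $\psi\not\le\eta$. We have
\[
\psi\wedge\delta=\psi\wedge\eta=0,\qquad\psi\vee\delta=\delta^*.
\]
If $\mu_j$ is nonabelian, (C2) gives $\delta\le\eta$. Then $\eta\wedge\delta^*=\delta\vee(\eta\wedge\psi)=\delta$, so $\eta=\delta$ and $\T\cong\bS_j$.

Suppose $\mu_j$ is abelian. By (1), so are $\psi$ and $\mu$. For $\zeta:=\delta\vee\eta\vee\psi$ we get $[\zeta,\psi]=0$, whence $[\zeta/\delta,\mu]=0$. Let $\Delta$ be the congruence given by (C4); it remains to count its classes.

Write $\tilde a$ for $a/\delta$. The image of $\psi$ in $\T^2$ is a reflexive and symmetric subalgebra of $\mu$, larger than the diagonal. It is transitive because $d((u,v),(v,v),(v,w))=(u,w)$ for $u,v,w$ in one $\mu$-class. So it equals $\mu$. Let $x_1,\dots,x_r$ represent the $\zeta$-classes of $\E$. Given $(a,b)\in\psi$, pick $i$ with $a\mathrel\zeta x_i$ and put $y:=d(b,a,x_i)$. Then $y\mathrel\psi d(a,a,x_i)=x_i$, and
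\[
(\tilde a,\tilde b)=d\bigl((\tilde a,\tilde b),(\tilde a,\tilde a),(\tilde a,\tilde a)\bigr)
\mathrel\Delta d\bigl((\tilde a,\tilde b),(\tilde a,\tilde a),(\tilde x_i,\tilde x_i)\bigr)=(\tilde x_i,\tilde y).
\]
Hence $\Delta$ has at most $\sum_i|x_i/\psi|$ classes. Since $\eta,\psi\le\zeta$ and $\eta\wedge\psi=0$, the disjoint union of the sets $x_i/\psi$ meets each $\eta$-class at most once. The sum is therefore at most $|E/\eta|=|S_j|$.

(3). For every sufficiently large finite $\B_0\le\B$ we have $(x,y)\in\gamma_{j-1}(\B_0)\setminus\gamma_j(\B_0)$. An SI quotient of $\B_0/\gamma_j(\B_0)$ separating $x$ and $y$ is not in $\W_{j-1}$, so it is isomorphic to $\bS_j$ by (2). Now use the compactness of $S_j^B$.
\end{proof}

We can now sharpen Theorem~\ref{camp}.

\begin{thm}\label{main}
Let $\V$ be a congruence modular variety generated by finitely many algebras with at most $m$ elements, and let $\A\le\B\in\V$. T.f.a.e.:
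\begin{enumerate}
\item $\A\le_e\B$ in $\V$.
\item $\A\le_e\B$ in $\V_{\le m}$.
\item For each $b\in B$ one can find a p.p.\ formula $\varphi(\bar x,y)$ and a tuple $\bar a$ from $A$ with:
\begin{enumerate}
\item $\varphi$ defines a function in $\V_{\le m}$,
\item $\B\vDash\varphi(\bar a,b)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2)$\Leftrightarrow$(3) is Theorem~\ref{camp} for the class $\V_{\le m}$.

(2)$\Rightarrow$(1). Suppose $g,h\colon\B\to\C$ are distinct homomorphisms agreeing on $A$, with $\C\in\V$. Take the least $j$ such that $(gb,hb)\notin\gamma_j(\C)$ for some $b\in B$, and fix such a $b$. Then $j\ge1$. After factoring out $\gamma_j(\C)$ we have $\C\in\W_j$, $gb\ne hb$, and $(gx,hx)\in\gamma_{j-1}(\C)$ for all $x\in B$.

Let $\B_0\le\B$ be finite with $b\in B_0$. We claim that there are two homomorphisms from $\B_0$ to some $\D_{B_0}\in\V_{\le m}$ that agree on $A\cap B_0$ and differ at $b$. Choose a finite $\C_0\le\C$ with $(gx,hx)\in\gamma_{j-1}(\C_0)$ for all $x\in B_0$, and an SI quotient $\T$ of $\C_0$ separating $gb$ and $hb$. Let $g_0,h_0\colon\B_0\to\T$ be the induced maps. Then $\T\notin\W_{j-1}$, and by Lemma~\ref{layers}(2) all pairs $(g_0x,h_0x)$ lie in the monolith $\mu$ of $\T$. If $\mu_j$ is nonabelian, then $|T|\le m$, and $g_0,h_0$ prove the claim. Otherwise take $\D_{B_0}:=\mu/\Delta$, with $\Delta$ as in that lemma, and the homomorphisms
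\[
x\mapsto(g_0x,h_0x)/\Delta,\qquad x\mapsto(g_0x,g_0x)/\Delta .
\]
They agree on $A\cap B_0$, and they differ at $b$ because the diagonal is a union of $\Delta$-classes.

On the set of all such $\B_0$ take an ultrafilter containing $\{\B_0\mid x\in B_0\}$ for each $x\in B$. The ultraproduct of the $\D_{B_0}$ belongs to $\V_{\le m}$. The maps from the claim induce two homomorphisms from $\B$ into it that agree on $A$ and differ at $b$. Thus (2) fails.
\end{proof}

The bound $m$ cannot be lowered in general: the variety generated by a group of prime order $m$ has no smaller nontrivial member. The next two examples show that the theorem does not hold element by element, and that it needs modularity.

\begin{example}
Let $\V$ be generated by the dihedral group of order $8$. The central product $\B$ of two copies of this group lies in $\V$. It has order $32$, and its central involution $b$ belongs to every nontrivial normal subgroup. So all homomorphisms from $\B$ into $\V_{\le8}$ send $b$ to $1$. Yet the identity and the trivial endomorphism of $\B$ agree on $\{1\}$ and differ at $b$.
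\end{example}

\begin{example}\label{flatex}
For a nonempty set $N$ with $0\notin N$, let $N^\flat$ be the algebra on $N\cup\{0\}$ with the constant $0$ and the operations
\[
x\wedge y=\begin{cases}x&\text{if }x=y,\\0&\text{otherwise,}\end{cases}
\qquad
xy=\begin{cases}y&\text{if }x\ne0,\\0&\text{otherwise.}\end{cases}
\]
Each $N^\flat$ is simple. It lies in the variety generated by $\{1,2\}^\flat$: embed $N$ in a power of $\{1,2\}$, adjoin all tuples having a zero entry, and collapse those tuples to one point. Every homomorphism from $N^\flat$ to a smaller algebra is constant. Hence, given any finite set of finite algebras, $\{0\}\le_eN^\flat$ in that set once $N$ is large enough. But $\{0\}$ is not epic in the variety, since the identity and the zero map agree on it.
\end{example}

\section{Checking for surjective epimorphisms}\label{sec:check}

The decision procedure of \cite{Cam} starts from a near-unanimity term. We show first that the weak ES property itself supplies a term of bounded arity. We then use this term to reduce the search for proper epic subalgebras to finitely many finite algebras.

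\subsection{Terms obtained from the weak ES property}

A lattice is \emph{join semidistributive} if $\theta\vee\alpha=\theta\vee\beta$ implies $\theta\vee\alpha=\theta\vee(\alpha\wedge\beta)$. We call a quasivariety $\Q$ join semidistributive if the congruence lattices of all its members have this property, or if their lattices of $\Q$-congruences all have it.

The idea that the weak ES property can force a Mal'cev condition appears in \cite[Thm.~6.1]{CKM}. There arithmeticity is derived from relative congruence distributivity, assuming that the relatively finitely subdirectly irreducible members are closed under nontrivial subalgebras.

\begin{lem}\label{terms}\leavevmode
\begin{enumerate}
\item If $\mathbb{V}(\F)$ is congruence modular and has the weak ES property, then it has an $(m+1)$-cube term.
\item If $\mathbb{Q}(\F)$ is join semidistributive and has the weak ES property, then it has an $(m+1)$-ary near-unanimity term.
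\end{enumerate}
\end{lem}

\begin{proof}
Consider the tuples $v_J\in E^{m+1}$ from Section~\ref{sec:prelim}. Let $\A$ be generated by the $v_J$ with $J\neq\emptyset$ in case (1), and by the $v_{\{i\}}$ in case (2). Let $\B$ be generated by $A\cup\{v_\emptyset\}$. As $\B$ is finite, it suffices to prove that $\A$ is epic in $\B$. By Theorem~\ref{main} in case (1), and since $\mathbb{Q}(\F)=\mathbb{ISP}(\F)$ in case (2), we need only consider targets with at most $m$ elements. So let $g,h\colon\B\to\C$ agree on $A$, where $\C$ is in the class and $|C|\le m$. Put $\theta:=\ker g\wedge\ker h$. If $v_\emptyset$ is $\theta$-related to an element of $A$, then $gv_\emptyset=hv_\emptyset$ and $g=h$. We find such an element.

(1). Two of $v_{[1]},\dots,v_{[m+1]}$ have the same image under $g$, hence also under $h$. Say $v_{[i]}\mathrel\theta v_{[j]}$ with $i<j$, and put $J:=[j]\setminus[i]$. Let $\beta$ and $\alpha$ be the kernels of the projections of $\B$ onto $J$ and onto its complement, respectively. Then
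\[
v_\emptyset\mathrel\beta v_{[i]}\mathrel{(\alpha\wedge\theta)}v_{[j]}\mathrel\beta v_J
\qquad\text{and}\qquad v_\emptyset\mathrel\alpha v_J .
\]
As in Gumm's shifting lemma, modularity and $\alpha\wedge\beta=0$ give
\[
(v_\emptyset,v_J)\in\alpha\wedge(\beta\vee(\alpha\wedge\theta))=\alpha\wedge\theta .
\]

(2). In the same way, $v_{\{i\}}\mathrel\theta v_{\{j\}}$ for some $i\ne j$. Work in whichever of the two congruence lattices of $\B$ is join semidistributive; it contains $\theta$ and the projection kernels. Let $\theta_i$ be its least member containing $(v_\emptyset,v_{\{i\}})$, and define $\theta_j$ likewise. Each projection kernel contains $\theta_i$ or $\theta_j$, so $\theta_i\wedge\theta_j=0$. Since $\theta\vee\theta_i=\theta\vee\theta_j$, we conclude that $\theta_i\le\theta$.
\end{proof}

\subsection{Varieties with a cube term}

Given $\A\le\B$, call a congruence of $\B$ a \emph{supplement} of $\A$ if each of its classes meets $A$. Any congruence above a supplement is a supplement, and $\A=\B$ iff $0$ is one. Our plan is to show that the supplements of an epic subalgebra can be made smaller and smaller. The first lemma is the analogue of a familiar step in the study of epimorphisms of soluble groups (cf.\ \cite{Neu}).

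\begin{lem}\label{abelian}
Let $\B$ belong to a congruence modular variety $\V$, and let $\A\le_e\B$ in $\V$. If $\gamma$ is a supplement of $\A$, then so is $[\gamma,\gamma]$.
\end{lem}

\begin{proof}
Factoring out $[\gamma,\gamma]$, we assume that $\gamma$ is abelian and prove $A=B$. Define
\[
\nu:=\{(x,y)\in\gamma\mid d(x,y,a)\in A\text{ for some }a\in A\cap x/\gamma\}.
\]
For each $\gamma$-class $X$, the set $A\cap X$ is nonempty and closed under $x-y+z$, so it is a coset of a subgroup $H$. On $X$ the relation $\nu$ says that $x-y\in H$. Thus $\nu$ is an equivalence relation having each $A\cap X$ as a class, and it is a congruence by the identity in (C3). The map $x\mapsto A\cap x/\gamma$ is a homomorphism $\B\to\B/\nu$ that agrees with the quotient map on $A$. The two maps are therefore equal, which means that every $x$ is in $A$.
\end{proof}

The next lemma is a form of the parallelogram property of critical relations, due to Kearnes and Szendrei \cite{KS}. We include the short argument.

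\begin{lem}\label{critical}
In a variety with a $k$-cube term, let $\A\le\B_1\times\dots\times\B_n$ with $n\ge k$, and let $b$ be an element of the product outside $A$. Suppose that for each $i\le k$ some $a_i\in A$ agrees with $b$ off coordinate $i$. Then the product has a subalgebra $\R\ge\A$ such that $(a_1,a_2)\notin\eta\vee\eta'$, where $\eta$ and $\eta'$ are the kernels of the projections of $\R$ to $\B_1$ and to $\B_2\times\dots\times\B_n$.
\end{lem}

\begin{proof}
Take $\R\ge\A$ maximal with $b\notin R$. Write tuples as pairs by splitting off the first coordinate, so that $b=(b_1,b')$. Suppose $(u,v),(u,v'),(u',v')\in R$ but $(u',v)\notin R$. By maximality $b=t(\bar r,(u',v))$ for some term $t$ and some $\bar r$ from $R$. Replacing the last argument by the three given elements of $R$ produces members of $R$ of the form $(c,b')$, $(c,c')$ and $(b_1,c')$. By Theorem~\ref{parallelogram},
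\[
b=P\bigl((c,b'),(c,c'),(b_1,c');\,a_1,\dots,a_k\bigr)\in R,
\]
a contradiction. Hence $\eta$ and $\eta'$ permute. If $(a_1,a_2)$ were in their join, some $x\in R$ would satisfy $a_2\mathrel\eta x\mathrel{\eta'}a_1$, and this forces $x=b$.
\end{proof}

\begin{lem}\label{meets}
Let $\B$ belong to a variety $\V$ with a $k$-cube term, and let $\A\le_e\B$ in $\V$. If every meet of fewer than $k$ of the congruences $\theta_1,\dots,\theta_n$ is a supplement of $\A$, then so is $\theta_1\wedge\dots\wedge\theta_n$.
\end{lem}

\begin{proof}
By induction we may assume that $n\ge k$ and that every meet of $n-1$ of the $\theta_i$ is a supplement. Factoring out the full meet, we have $\B\le\prod_i\B/\theta_i$. Suppose $b\in B\setminus A$. Then Lemma~\ref{critical} applies; take $a_i$, $\R$, $\eta$ and $\eta'$ as there.

Define $g,h\colon\B\to\R/(\eta\vee\eta')$ as follows. Let $gx$ be the class of any element of $A$ agreeing with $x$ at coordinate $1$, and let $hx$ be the class of any element of $A$ agreeing with $x$ at all other coordinates. These are well-defined homomorphisms that agree on $A$. But $gb$ is the class of $a_2$ and $hb$ is the class of $a_1$, so $g\neq h$. This contradicts $\A\le_e\B$.
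\end{proof}

To pass from finite to infinite meets we need an interpolation lemma in the style of Baker and Pixley \cite{BP}. It reflects the fact, shown in \cite{KS}, that critical relations of large arity are governed by abelian monoliths.

\begin{lem}\label{interpolation}
In a variety with a $k$-cube term, let $\A\le\T_1\times\dots\times\T_n\times\D$, where each $\T_i$ is SI with nonabelian monolith and $\A$ projects onto it. Let $b$ be an element of the product such that:
\begin{enumerate}
\item if $a\in A$ agrees with $b$ on $\D$, then for every $i$ the $i$th entries of $a$ and $b$ are congruent modulo the monolith of $\T_i$;
\item for each $J\subseteq[n]$ with $|J|\le k$, some $a\in A$ agrees with $b$ on $J$ and on $\D$.
\end{enumerate}
Then $b\in A$.
\end{lem}

\begin{proof}
Otherwise, choose a minimal $J\subseteq[n]$ such that no element of $A$ agrees with $b$ on $J$ and on $\D$. After projecting we may assume $J=[n]$, and then $n>k\ge2$. For each $i\le n$ there is $a_i\in A$ differing from $b$ exactly at coordinate $i$. Take $\R,\eta,\eta'$ from Lemma~\ref{critical}, and note that $\R/\eta\cong\T_1$.

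By (1), the pair $(a_1,a_2)$ belongs to every congruence of $\R$ strictly above $\eta$. Hence $\eta\vee\eta'=\eta$, and so $\eta'=\eta\wedge\eta'=0$. Let $\sigma$ and $\tau$ be the congruences of $\R$ generated by $(a_1,a_2)$ and by $(a_1,a_3)$. Each projection kernel other than $\eta$ contains one of them, so $\sigma\wedge\tau\le\eta'=0$. As neither is below $\eta$, this contradicts (C2).
\end{proof}

Write $\mathcal{N}$ for the set of those $\bS_j$ whose monolith is nonabelian.

\begin{thm}\label{cube}
Suppose $\V=\mathbb{V}(\F)$ has a $k$-cube term, and let $\A$ be a proper epic subalgebra of $\B\in\V$ in $\V$. Then there is a homomorphism $h$ from $\B$ onto a subdirect product of at most $k-1$ members of $\mathcal{N}$ such that $h(A)\ne h(B)$.
\end{thm}

\begin{proof}
Suppose there is no such $h$. Let $\Theta$ consist of the finite meets, including the empty one, of kernels of homomorphisms from $\B$ onto members of $\mathcal N$. By Lemma~\ref{meets}, all members of $\Theta$ are supplements of $\A$. Writing $\gamma_j$ for $\gamma_j(\B)$, we prove by induction on $j$ that
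\[
\gamma_j\wedge\theta\text{ is a supplement of }\A\text{ for every }\theta\in\Theta .
\]
The case $j=0$ has just been noted, and the case $j=\ell$ yields the contradiction $A=B$. Assume the statement for $j-1$, fix $\theta\in\Theta$, and put $\gamma:=\gamma_{j-1}\wedge\theta$.

If $\mu_j$ is abelian, then $[\gamma,\gamma]\le\gamma_j\wedge\theta$ by Lemma~\ref{layers}(1), and Lemma~\ref{abelian} completes the step.

Suppose $\mu_j$ is nonabelian, and fix $b\in B$. Let $X$ be the set of all homomorphisms $\B\to\bS_j$, a compact subspace of $S_j^B$. If $h\in X$ is onto then $\ker h\in\Theta$, and otherwise $\ker h\ge\gamma_{j-1}$. By the induction hypothesis, for each $(h_1,\dots,h_k)\in X^k$ there is therefore $a\in A\cap b/\gamma$ with $h_ia=h_ib$ for all $i$. The tuples for which a given $a$ works form an open set. So there is a finite nonempty $Y\subseteq A\cap b/\gamma$ containing a suitable $a$ for every tuple.

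The set
\[
X_0:=\{h\in X\mid ha\ne hb\text{ for some }a\in Y\}
\]
is closed. Each $h\in X_0$ is onto, since $\ker h\not\ge\gamma_{j-1}$, and hence $h(A)=S_j$. By compactness there is a finite $\A_0\le\A$ containing $Y$ such that $h(A_0)=S_j$ for all $h\in X_0$. Let $\B_0$ be the finite subalgebra generated by $A_0\cup\{b\}$, let $g_1,\dots,g_n$ be the restrictions to $B_0$ of the members of $X_0$, and put
\[
\delta:=\gamma\wedge\bigwedge\{\ker h\mid h\in X\setminus X_0\}.
\]

We apply Lemma~\ref{interpolation} to the images of $\A_0$ and $b$ under the map $x\mapsto(g_1x,\dots,g_nx,x/\delta)$. Condition (1) holds because $\delta\le\gamma_{j-1}$ and $\gamma_{j-1}(\bS_j)\le\mu_j$. Condition (2) holds by the choice of $Y$, because $Y\subseteq b/\delta$. We obtain $a\in A_0$ such that $a\mathrel\gamma b$ and $ha=hb$ for all $h\in X$. By Lemma~\ref{layers}(3), $(a,b)\in\gamma_j\wedge\theta$.
\end{proof}

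For $k=2$ a single factor suffices. The resulting criterion is a counterpart, for the full ES property, of the one obtained in \cite{CKM} for the weak property.

\begin{cor}
If $\mathbb{V}(\F)$ is congruence permutable, then it has surjective epimorphisms iff no SI member of $\mathbb{HS}(\F)$ with nonabelian monolith has a proper subalgebra that is epic in $\mathbb{V}(\F)$.
\end{cor}

\subsection{Modular varieties and join semidistributive quasivarieties}

\begin{thm}\label{modular}
Let $\V=\mathbb{V}(\F)$ be congruence modular. T.f.a.e.:
\begin{enumerate}
\item $\V$ has the ES property.
\item $\V$ has the weak ES property.
\item $\V$ has an $(m+1)$-cube term, and no subdirect product of at most $m$ members of $\mathcal N$ has a proper subalgebra that is epic in $\V_{\le m}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is trivial. (2)$\Rightarrow$(3) follows from Lemma~\ref{terms}(1) and Theorem~\ref{main}. For (3)$\Rightarrow$(1), apply Theorem~\ref{cube} with $k=m+1$, recalling that $\A\le_e\B$ implies $h(\A)\le_eh(\B)$.
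\end{proof}

\begin{thm}\label{quasi}
Let $\Q=\mathbb{Q}(\F)$ be join semidistributive. T.f.a.e.:
\begin{enumerate}
\item $\Q$ has the ES property.
\item $\Q$ has the weak ES property.
\item $\Q$ has an $(m+1)$-ary near-unanimity term, and no subalgebra of a product of $m$ members of $\F$ has a proper subalgebra that is epic in $\F$.
\end{enumerate}
\end{thm}

\begin{proof}
Being epic in $\F$ and being epic in $\Q$ are the same, so (1)$\Rightarrow$(2)$\Rightarrow$(3) by Lemma~\ref{terms}(2).

The implication (3)$\Rightarrow$(1) is essentially the near-unanimity theorem of \cite{Cam}; here is a direct argument (cf.\ \cite{Vag}). Let $\A\le_e\B\in\Q$ with $\B$ nontrivial, and let $b\in B$. The homomorphisms from $\B$ to members of $\F$ form a compact space $X$ and separate the points of $B$. By (3), for all $h_1,\dots,h_m\in X$ some $a\in A$ satisfies $h_ia=h_ib$ for every $i$. By compactness, $a$ can always be taken in one finite $\A_0\le\A$. Finitely many members of $X$ embed the algebra generated by $A_0\cup\{b\}$ into a product. In the presence of an $(m+1)$-ary near-unanimity term, a subalgebra of a finite product contains every tuple that it interpolates on each set of at most $m$ coordinates \cite{BP}. Hence $b\in A_0$.
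\end{proof}

\begin{cor}\label{decidable}
Given a finite set $\F$ of finite algebras, one can decide whether $\mathbb{V}(\F)$ has surjective epimorphisms, provided it is congruence modular. One can also decide whether $\mathbb{Q}(\F)$ has surjective epimorphisms, provided it is join semidistributive.
\end{cor}

\begin{proof}
The finitely generated free algebras are computable from $\F$, and so are $\mathcal N$ and $\V_{\le m}$. The existence of the required term is tested by generating a subalgebra of $\E^{m+1}$. Thus condition (3) of Theorem~\ref{modular}, and that of Theorem~\ref{quasi}, can be checked by a finite search.
\end{proof}

We do not know whether the problem for $\mathbb{Q}(\F)$ is decidable under the sole assumption that $\mathbb{V}(\F)$ is congruence modular. The obstacle is that the quotient $\B/\nu$ in Lemma~\ref{abelian} may leave the quasivariety.

\section{Undecidability in the general case}\label{sec:undec}

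We encode a counter machine in the powers of a finite algebra. The general strategy goes back to McKenzie \cite{McK}; see also \cite{Mar}.

\subsection{Quasivarieties}

A \emph{machine} has a finite set $Q$ of states, an initial state $q_0$, and finitely many \emph{moves} $\pi=(q,q',\kappa_1,\kappa_2,\kappa_3)$, where each $\kappa_l$ is one of the symbols $+$, $-$, $=$, $0$. A \emph{configuration} is an element of $Q\times\omega^3$. The move $\pi$ leads from $(q,\bar\imath)$ to $(q',\bar\jmath)$ if for each $l$ we have
\[
j_l=i_l+1,\qquad i_l=j_l+1,\qquad i_l=j_l,\qquad\text{or}\qquad i_l=j_l=0,
\]
according as $\kappa_l$ is $+$, $-$, $=$ or $0$. We require that each configuration have at most one successor, and that $\kappa_3$ always be $+$. The machine \emph{halts} if the run from $c_0:=(q_0,0,0,0)$ is finite. Any two-counter Minsky machine takes this form once a third counter is added as a clock, so halting is undecidable \cite{Min}.

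Fix a machine. For the moment we use algebras with five nonempty sorts $E,R,U,Y,Z$, and we think of $E$ and $R$ as the edges and vertices of a directed graph. The language consists of:
\begin{itemize}
\item constants $\first,\last$ of sort $R$, $u_0$ of sort $U$, and $z_0$ of sort $Z$;
\item operations $\src,\tgt\colon E\to R$, $o\colon U\to Y$ and $f\colon Y\to Z$;
\item for each move $\pi$, an operation $t_\pi(u,x_1,x_2,x_3)$, where $u$ and the value have sort $U$, and $x_l$ has sort $E$ if $\kappa_l$ is $+$ or $-$, and sort $R$ otherwise.
\end{itemize}

We define three finite algebras. In $\M_1$ let $R=\{0,1\}^3$, with $\first=(1,1,1)$ and $\last=(0,0,0)$, and let $E=R^2$, with $\src$ and $\tgt$ the projections. Let $U$ be the vector space over the two-element field with basis $\{\varepsilon_q\mid q\in Q\}$. For $r^1,r^2,r^3\in R$ put
\[
\langle q;r^1,r^2,r^3\rangle:=r^1(1)\,r^2(2)\,r^3(3)\,\varepsilon_q .
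\]
Set $u_0=\varepsilon_{q_0}$ and, for $\pi=(q,q',\kappa_1,\kappa_2,\kappa_3)$,
\[
t_\pi(u,x_1,x_2,x_3)=u+\langle q;r^1,r^2,r^3\rangle+\langle q';s^1,s^2,s^3\rangle,
\]
where $(r^l,s^l)$ is $(\src x_l,\tgt x_l)$, $(\tgt x_l,\src x_l)$, $(x_l,x_l)$ or $(\first,\first)$, according as $\kappa_l$ is $+$, $-$, $=$ or $0$. Finally let $Y=\{0,1,2\}$, $Z=\{0,1\}$ and $z_0=0$. Both $o$ and $f$ send $0$ to $0$ and everything else to $1$.

In $\M_2$ let $R=\{0,1\}$, with $\first=1$ and $\last=0$, and let $E=R^2\setminus\{(1,0)\}$, with $\src$ and $\tgt$ the projections. The sorts $U$ and $Z$ are singletons, $Y=\{0,1\}$, and $o$ has value $0$.

In $\M_3$ let $Y=\{0\}$ and let the other four sorts be $\{0,1\}$. Here $t_\pi(u,\bar x)=u$, and all other operations and constants have value $0$.

Let $\mathcal M$ be the class of algebras with nonempty sorts that embed in a product of copies of $\M_1,\M_2,\M_3$. By a \emph{path} in such an algebra we mean a directed path from $\first$ to $\last$, possibly of length $0$. An algebra containing a path has no homomorphism to $\M_2$.

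\begin{lem}\label{nonhalting}
If the machine does not halt, then no member of $\mathcal M$ has a proper epic subalgebra.
\end{lem}

\begin{proof}
Let $\A$ be a proper subalgebra of $\B\in\mathcal M$. Suppose first that they differ in one of the sorts $E,R,U$, and let $s$ be the first such sort in this order. The characteristic function of $B_s\setminus A_s$, extended by $0$ on the other sorts, is a homomorphism $\B\to\M_3$. For $s=E$ this holds because no operation has values in $E$. For $s=R$ it holds because the constants and the ends of all edges lie in $A$. For $s=U$ it holds because $u_0\in A_U$ and each $t_\pi(-,\bar x)$ is an involution preserving $A_U$. This homomorphism agrees with the zero homomorphism on $\A$, so $\A$ is not epic. The same construction works with $s=Z$ if $\A$ and $\B$ differ only in sort $Z$.

In the remaining case they coincide in the sorts $E,R,U$, and there is $y\in B_Y\setminus A_Y$. Note that $y$ is not a value of $o$. Suppose $\B$ has no path. Send the vertices reachable from $\first$ to $1$ and the others to $0$, map the edges accordingly, and send $B_Y\setminus\{y\}$ to $0$. Either choice of a value for $y$ gives a homomorphism to $\M_2$, so $\A$ is not epic.

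Suppose finally that $\first=r_0,r_1,\dots,r_n=\last$ is a path. For a homomorphism $g\colon\B\to\M_1$ and a configuration $c=(q,\bar\imath)$ with counters at most $n$, put
\[
[c]_g:=\langle q;gr_{i_1},gr_{i_2},gr_{i_3}\rangle .
\]
Then $gu_0=[c_0]_g$, and $[c]_g=0$ if some counter of $c$ equals $n$. If $\pi$ leads from $c$ to $c'$, both with counters at most $n$, then suitable edges and vertices $\bar x$ of the path satisfy
\[
g(t_\pi(u,\bar x))=gu+[c]_g+[c']_g\quad\text{for all }u\text{ and }g .
\]
As the run is infinite, some counter eventually equals $n$. Follow the run until this first happens, applying the corresponding operations to $u_0$. The sum telescopes, and we obtain $u\in B_U$ with $gu=0$ for every $g\colon\B\to\M_1$.

Since $y\ne o(u)$, some homomorphism $g$ into one of the three algebras separates these two elements. Its target can only be $\M_1$, and so $gy\in\{1,2\}$. Change $gy$ to the other member of $\{1,2\}$. The result is again a homomorphism, because $f(1)=f(2)$ and $y$ is not a value of $o$. Hence $\A$ is not epic.
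\end{proof}

\begin{lem}\label{halting}
If the machine halts, then some finite member of $\mathcal M$ has a proper epic subalgebra.
\end{lem}

\begin{proof}
Let $c^*$ be the last configuration of the run, and let $H$ be the set of configurations from which $c^*$ is reached. The clock of $c^*$ bounds the number of steps needed, so $H$ is finite. We have $c_0\in H$, and whenever a move leads from $c$ to $c'$, determinism gives $c\in H\Leftrightarrow c'\in H$. Choose $n$ greater than all counter values occurring in $H$, and put $I:=\{0,\dots,n-1\}^3$.

In $\M_1^I$ define vertices $r_0,\dots,r_n$ by letting the $l$th entry of $r_i(p)$ be $1$ iff $i\le p_l$. Thus $r_0=\first$ and $r_n=\last$. For $c=(q,\bar\imath)$ with counters at most $n$, let $[c]:=\langle q;r_{i_1},r_{i_2},r_{i_3}\rangle$, computed coordinatewise. Its value at $p$ is $\varepsilon_q$ if $\bar\imath\le p$ in the product order, and $0$ otherwise. So $[c]=0$ when some counter equals $n$, and the remaining vectors $[c]$ are linearly independent by triangularity. Hence there is a linear functional $\Lambda$ with $\Lambda[c]=1$ iff $c\in H$. Define $\B\le\M_1^I$ by
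\begin{gather*}
B_R=\{r_0,\dots,r_n\},\qquad B_E=\{(r_{i-1},r_i)\mid1\le i\le n\},\\
B_U=\Lambda^{-1}(1),\qquad B_Y=o(B_U)\cup\{0\},\qquad B_Z=\{0,1\}^I .
\end{gather*}
This is a subalgebra. Indeed $u_0=[c_0]$, and each $t_\pi(-,\bar x)$ with $\bar x$ from $\B$ adds a vector $[c]+[c']$ where $\pi$ leads from $c$ to $c'$; such a vector lies in the kernel of $\Lambda$.

Since $0\notin B_U$, we have $0\notin o(B_U)$. Deleting $0$ from $B_Y$ thus leaves a proper subalgebra $\A$. There is no homomorphism $\B\to\M_2$. Every homomorphism from $\B$ to $\M_1$ or $\M_3$ sends the deleted element to $0$; for $\M_1$ this follows from $f(0)=z_0$. Hence $\A\le_e\B$ in $\mathcal M$.
\end{proof}

We return to one sort by a standard device. Given a five-sorted algebra $\B$, let $\B^\times$ have universe $B_E\times B_R\times B_U\times B_Y\times B_Z$. It has a $5$-ary operation that takes the $i$th coordinate from its $i$th argument. For each $r$-ary operation $\phi$ of $\B$ (with $r\geq0$) with values in sort $s$, it also has an operation $\phi^\times(x_0,\dots,x_r)$, which replaces the $s$-coordinate of $x_0$ by the value of $\phi$ at the appropriate coordinates of $x_1,\dots,x_r$.

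Because of the $5$-ary operation, the subalgebras of $\B^\times$ are exactly the $\A^\times$ with $\A\le\B$, and the homomorphisms $\B^\times\to\C^\times$ are exactly those induced by homomorphisms $\B\to\C$. The construction also commutes with products. Therefore Lemmas~\ref{nonhalting} and~\ref{halting} hold with $\mathbb{Q}(\M_1^\times,\M_2^\times,\M_3^\times)$ in place of $\mathcal M$. Note that the new language has no constants.

\subsection{Varieties}

Let $\N$ be an algebra in a language without constants. Its \emph{flat extension} $\N^\flat$ is the algebra $N^\flat$ of Example~\ref{flatex} together with the operations of $\N$, extended so as to take the value $0$ whenever an argument is $0$. Flat extensions are a known means of translating quasi-identities into identities, and the description of flat quotients in the proof below follows the ideas of Willard \cite{Wil} and Jackson \cite{Jac}. What we add is the transfer of the ES property.

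\begin{lem}\label{flat}
Suppose the language of $\F$ has no constants, and let $\V$ be the variety generated by $\{\C^\flat\mid\C\in\F\}$.
\begin{enumerate}
\item If $\mathbb{Q}(\F)$ has the ES property, then so does $\V$.
\item If $\mathbb{Q}(\F)$ lacks the weak ES property, then so does $\V$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\N\in\mathbb{Q}(\F)$ is nontrivial, then $\N^\flat\in\V$ by the construction in Example~\ref{flatex}. We begin by producing flat quotients of an arbitrary $\B\in\V$. The following identities hold in the generators of $\V$:
\begin{gather*}
xx=x,\quad(xy)z=x(yz),\quad xyz=yxz,\quad0x=x0=0,\\
x\wedge x=x,\quad(x\wedge y)x=(x\wedge y)y,\\
z\,\phi(\bar x)=\phi(zx_1,\dots,zx_r),\quad x_i\,\phi(\bar x)=\phi(\bar x),\quad\chi(\bar x)\,z=x_1\cdots x_rz .
\end{gather*}
Here $\phi$ is any basic operation of positive arity, and $\chi$ is any operation in the language of $\F$.

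For a nonempty $G\subseteq B$ closed under multiplication, define
\[
\widehat G:=\{x\mid xz=z\text{ for some }z\in G\},\qquad
x\equiv y\iff zx=zy\text{ for some }z\in G .
\]
By the identities, $\equiv$ is a congruence, and $\widehat G$ contains $G$ and is closed under multiplication and the operations $\chi$. Moreover, $\phi(\bar x)\in\widehat G$ implies that all $x_i\in\widehat G$. The set $\widehat G$ is a union of $\equiv$-classes: if $zx=zy$ and $xz'=z'$, then $yzz'=zyz'=zxz'=zz'$. So we obtain a congruence $\theta_G$ by merging all $\equiv$-classes outside $\widehat G$ into one.

If $0\in G$, then $\B/\theta_G$ is trivial. Otherwise $B\setminus\widehat G$ is the class of $0$. For $x\in\widehat G$ we have $xy\equiv y$, and consequently $x\wedge y\in\widehat G$ implies $x\equiv y$. Thus $\B/\theta_G=\N^\flat$, where $N=\widehat G/{\equiv}$, and
\begin{equation}\label{theta}
x\mathrel{\theta_G}y\iff x\wedge y\in\widehat G\ \text{ or }\ x,y\notin\widehat G .
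\end{equation}
If a quasi-identity with premises $s_i=t_i$, conclusion $s=t$ and variables $x_1,\dots,x_n$ holds in $\F$, then $\V\vDash ws=wt$ for $w:=x_1\cdots x_n(s_1\wedge t_1)\cdots(s_r\wedge t_r)$. It follows that $\N$ satisfies the quasi-identity. Hence $\N\in\mathbb{Q}(\F)$. Finally, the congruences $\theta_G$ separate points, since $x\mathrel{\theta_{\{x\}}}y$ gives $yx=x$, while $x\mathrel{\theta_{\{y\}}}y$ gives $yx=y$.

(1). First we check that an algebra $\N^\flat\in\V$ with $\N\in\mathbb{Q}(\F)$ has no proper epic subalgebra. The subalgebra $\{0\}$ is not epic, as the zero map is an endomorphism. Any other proper subalgebra is $\N_0^\flat$ for a proper $\N_0\le\N$. There are distinct $g,h\colon\N\to\C$ with $\C\in\F$ that agree on $N_0$. The embeddings $x\mapsto(x,gx)$ and $x\mapsto(x,hx)$ extend to distinct homomorphisms $\N^\flat\to(\N\times\C)^\flat$ that agree on $\N_0^\flat$.

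Now let $\A\le_e\B$ in $\V$. By the preceding paragraph every $\theta_G$ is a supplement of $\A$. Fix $b\in B$ with $b\ne0$, put $G:=\{b\}$, and choose $a\in A$ with $a\mathrel{\theta_G}b$. Then $a\in\widehat G$ and $ba=b$. The set
\[
L:=A\cap\widehat G=\{z\in A\mid zb=b\}
\]
is nonempty, closed under multiplication, and omits $0$. If $xz=z$ with $z\in L$, then $xb=xzb=b$. Hence $A\cap\widehat L=A\cap\widehat G$, and by \eqref{theta} the congruences $\theta_G$ and $\theta_L$ have the same restriction $\rho$ to $A$.

Being supplements, both are kernels of homomorphisms $\B\to\A/\rho$ extending the quotient map of $\A$. Since $\A$ is epic, $\theta_G=\theta_L$, and so $b\in\widehat G=\widehat L$. Pick $z\in L$ with $bz=z$. Then
\[
za=bza=zba=zb=b,
\]
which shows that $b\in A$.

(2). Let $\A$ be a proper epic subalgebra of a finite $\B\in\mathbb{Q}(\F)$. We show that $\A^\flat\le_e\B^\flat$ in $\V$. As the congruences $\theta_G$ separate points, it suffices to consider $g,h\colon\B^\flat\to\N^\flat$ agreeing on $\A^\flat$, with $\N\in\mathbb{Q}(\F)$. Since $xy=y$ on $B$, each of these maps either vanishes on $B$ or sends $B$ into $N$. They agree on the nonempty set $A$, so the same alternative holds for both. In the first case they are equal. In the second they restrict to homomorphisms $\B\to\N$ that agree on $A$, and again they are equal.
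\end{proof}

\begin{thm}\label{undecidable}
No algorithm decides, given a finite set $\F$ of finite algebras, whether $\mathbb{Q}(\F)$ has surjective epimorphisms. No algorithm decides, given a finite algebra with a semilattice operation, whether the variety it generates has surjective epimorphisms. Both statements also hold for the weak ES property.
\end{thm}

\begin{proof}
From a machine we compute $\F=\{\M_1^\times,\M_2^\times,\M_3^\times\}$ and the product $\M$ of the flat extensions of these three algebras. The operation $\wedge$ is a semilattice operation on $\M$, and $\mathbb{V}(\M)$ is the variety of Lemma~\ref{flat}. By Lemmas~\ref{nonhalting}--\ref{flat}, if the machine does not halt then $\mathbb{Q}(\F)$ and $\mathbb{V}(\M)$ have the ES property, and if it halts then both lack the weak ES property.
\end{proof}

Varieties with a semilattice operation are congruence meet semidistributive. Thus congruence modularity cannot be replaced by congruence meet semidistributivity in Corollary~\ref{decidable}.

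\end{document}
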